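# A one-page proof of the pseudo-mixing of Kac's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillai, Smith and Vaikuntanathan proved that polynomials of degree $k$ cannot distinguish Kac's walk on $\mathrm{SO}(n)$ from Haar measure after $\omega(nk(k+\log n)\log n)$ steps. We give a short, self-contained proof, with explicit constants and a slightly better bound. It uses finite-dimensional linear algebra, Parseval's identity on the circle, and one commutator identity. It uses no coupling, no representation theory, and no earlier result about Kac's walk.

## 1. Statement and background

Let $\mu$ be Haar probability measure on $\mathrm{SO}(n)$. For $i\ne j$, let
$$R_{ij}(\theta)=\exp\big(\theta(e_ie_j^\top-e_je_i^\top)\big)$$
be the rotation by $\theta$ in the $(i,j)$ coordinate plane. *Kac's walk* starts at $X_0=x$ and moves by $X_{t+1}=R_{ij}(\theta)X_t$. At each step, the pair $i<j$ and the angle $\theta\in[0,2\pi)$ are chosen uniformly and independently. Write $\nu$ for the law of $X_T$.

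Following [PSV], a sequence of real polynomials $f_n$ in the matrix entries *weakly distinguishes* $\nu$ from $\mu$ if
$$\sqrt{\max(\operatorname{Var}_\mu f_n,\operatorname{Var}_\nu f_n)}=O\big(|\mathbb E_\nu f_n-\mathbb E_\mu f_n|\big).$$
Polynomials that are constant on $\mathrm{SO}(n)$ make both sides zero and are excluded, as is implicit in [PSV]. The main theorem of that paper, stated in its §2.2, supports a conjecture of Vaikuntanathan and Zamir [VZ].

**Theorem A (Pillai–Smith–Vaikuntanathan).** *Let $k=k(n)$ and $T=\omega(nk(k+\log n)\log n)$. Then, for any starting points, no sequence of polynomials of degree at most $k$ weakly distinguishes $\nu$ from $\mu$.*

We prove the following explicit form.

**Theorem 1.** *Let $n\ge3$, $k\ge1$, $T\ge0$ and $x\in\mathrm{SO}(n)$. Every real polynomial $f$ of degree at most $k$ in the matrix entries satisfies*
$$|\mathbb E_\nu f-\mathbb E_\mu f|\le (n+1)^k\,e^{-T/(nk)}\,\sqrt{\operatorname{Var}_\mu f}.$$

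**Theorem 1 implies Theorem A.** Under the hypothesis of Theorem A we have $T/(nk)=\omega(k\log n)$. Therefore, uniformly over starting points and over $f$ of degree at most $k$ that are nonconstant on $\mathrm{SO}(n)$,
$$\frac{|\mathbb E_\nu f-\mathbb E_\mu f|}{\sqrt{\max(\operatorname{Var}_\mu f,\operatorname{Var}_\nu f)}}\le (n+1)^ke^{-T/(nk)}=n^{-\omega(k)}\longrightarrow0.\qquad\square$$

In fact the ratio tends to zero as soon as $T\ge 2nk^2\log(n+1)$.

### Previous work

The only proof of Theorem A that I know of is the original one, in §§3–5 and Appendices A–D of [PSV]. It has two halves.

- The first half shows that $k$ columns of the walk mix in Wasserstein distance. It uses a local coupling in the style of Oliveira [Oli], burn-in estimates from [PS], a comparison of metrics on the Stiefel manifold, and path coupling.
- The second half bounds the Haar variance of a suitably reduced polynomial from below in terms of its coefficients. It uses isotypic decompositions, partial traces and Schur orthogonality.

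There is also a literature on spectral gaps. Janvresse [Jan] found the order of the gap for Kac's walk on the sphere. The exact gap on the sphere and on $\mathrm{SO}(n)$ is due to Maslen [Mas], by representation theory, and to Carlen, Carvalho and Loss [CCL], by induction on $n$ and the diagonalization of an auxiliary operator. Caputo [Cap] replaced the induction by a reduction to $n=3$, a case that must still be solved separately.

Haah, Liu and Tan [HLT] bound the gap on $k$-th moments for random rotations in unitary and orthogonal groups. They compare the walk with the quadratic Casimir operator in each irreducible representation, and they estimate the Casimir using the representation theory of $\mathfrak{su}(2)$. For coordinate-plane rotations this gives a gap of order $1/(nk)$. Passing from gaps to moment bounds is standard in the theory of designs, and Li [Li, §6] applies the gap method to Kac's walk to study circuit complexity.

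Any of these gap theorems for $\mathrm{SO}(n)$ could be combined with Step 1 below, but the work would then lie in the citation. The proof of Theorem 1 quotes none of them.

### What is new

The contribution is a complete proof of Theorem A that is short and elementary throughout.

1. **Neither half of the original proof is needed.** We treat polynomials as functions on the group, so their coefficients never appear. A dimension count replaces the variance bound. The column-mixing theorem of [PSV], a separate result, is neither used nor reproved.
2. **The required gap is proved without representation theory.** We bound the same derivative in two ways and multiply the bounds. The plan of comparing with the Casimir operator, through triples of generators, comes from [HLT], and I claim no novelty for the resulting gap inequality (6). The simplification is that one application of Cauchy–Schwarz replaces irreducible representations, Schur's lemma and highest weights. Unlike the exact-gap proofs, the argument computes no eigenvalue.
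3. **The statement is slightly stronger.** The constants are explicit and the term $nk\log^2n$ disappears. All degrees are covered at once, whereas the estimates in [PSV] are written for $k<n$.

The other ingredients are classical. Step 1 is the reproducing-kernel argument familiar from spherical harmonics [SW, Ch. IV]. Inequality (4) is Bernstein's inequality in $L^2$. The use of a commutator in (5) is the usual proof of the uncertainty principle [Rob]. All three are proved below.

## 2. Proof of Theorem 1

Let $V$ be the space of real functions on $\mathrm{SO}(n)$ that have Haar mean zero and are given by a polynomial of degree at most $k$. Give $V$ the inner product and norm of $L^2(\mu)$. After subtracting a constant, it suffices to treat $f\in V$, and then $\operatorname{Var}_\mu f=\|f\|^2$.

For each $g\in \mathrm{SO}(n)$, the translation $f\mapsto f(g\,\cdot)$ is an orthogonal operator on $V$. For $i\neq j$, define operators on $V$ by
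$$L_{ij}f(x)=\frac{d}{d\theta}\Big|_{\theta=0}f(R_{ij}(\theta)x),\qquad E_{ij}f(x)=\frac1{2\pi}\int_0^{2\pi}f(R_{ij}(\theta)x)\,d\theta .$$
The translations by $R_{ij}(\theta)$ form the one-parameter orthogonal group $e^{\theta L_{ij}}$. Hence $L_{ij}=-L_{ji}$ is skew-symmetric, and the group average $E_{ij}$ is the orthogonal projection onto $\ker L_{ij}$. The transition operator of the walk is
$$P=\binom n2^{-1}\sum_{i<j}E_{ij}.$$
It is symmetric and positive semidefinite, and $\mathbb E_\nu f=P^Tf(x)$.

### Step 1. The norm controls every value

Let $\varphi_1,\dots,\varphi_d$ be an orthonormal basis of $V$. By Cauchy–Schwarz,
$$\sum_{s=1}^d\varphi_s(x)^2=\max\{h(x)^2: h\in V,\ \|h\|\le1\}.$$
The right side does not depend on $x$, because translations preserve the unit ball of $V$. The left side has Haar integral $d$. So both sides equal $d$.

Every monomial of degree at most $k$ is a product of $k$ factors, each equal to $1$ or to a matrix entry. Thus $d\le(n^2+1)^k\le(n+1)^{2k}$, and
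$$|h(x)|\le(n+1)^k\|h\|\qquad\text{for all }h\in V,\ x\in \mathrm{SO}(n).\tag{1}$$

### Step 2. The Laplacian commutes with the walk

Let $r_1,\dots,r_n$ be the rows of the matrix variable. On polynomials, $L_{ij}$ is the derivation that sends $r_i\mapsto r_j$ and $r_j\mapsto-r_i$, entry by entry, and kills the other rows. So operators with disjoint index pairs commute, and for distinct $i,j,l$,
$$[L_{il},L_{jl}]=L_{ij}.\tag{2}$$
Indeed, the commutator is also a derivation. It sends $r_i\mapsto -L_{jl}r_l=r_j$ and $r_j\mapsto L_{il}r_l=-r_i$, and it kills the other rows.

Let $\Delta=-\sum_{i<j}L_{ij}^2$, a symmetric operator on $V$. It commutes with every $L_{ij}$. To see this, put $a=L_{ij}$, $b=L_{il}$ and $c=L_{jl}$. Relabelling (2) gives $[a,b]=c$ and $[a,c]=-b$, so
$$[a,\,b^2+c^2]=(cb+bc)-(bc+cb)=0.$$
This holds for each $l\ne i,j$, and the remaining terms of $\Delta$ commute with $a$ individually.

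Hence $V$ is the orthogonal sum of the eigenspaces of $\Delta$. Each eigenspace is preserved by every $L_{ij}$, and therefore by $e^{\theta L_{ij}}$, $E_{ij}$ and $P$. Fix an eigenspace $W\neq0$, with eigenvalue $\lambda$. Then
$$\sum_{i<j}\|L_{ij}h\|^2=\lambda\|h\|^2\qquad\text{for all }h\in W.\tag{3}$$
Moreover $\lambda>0$. Otherwise each $h\in W$ would be invariant under all coordinate-plane rotations. These generate $\mathrm{SO}(n)$, so $h$ would be constant, and hence zero.

### Step 3. Two bounds on one derivative

We claim that, for all $h\in W$ and $i\ne j$,
$$\|L_{ij}h\|\le k\,\|h\|,\tag{4}$$
$$\|L_{ij}h\|\le\frac{\lambda}{n-2}\,\|h\|.\tag{5}$$

For (4), note that $\theta\mapsto h(R_{ij}(\theta)x)$ is a trigonometric polynomial of degree at most $k$, with derivative $(L_{ij}h)(R_{ij}(\theta)x)$. By Parseval, the mean square of the derivative is at most $k^2$ times the mean square of the function. Integrating over $x$ and using the invariance of $\mu$ gives (4).

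For (5), take unit vectors $u,v\in W$. For each $l\ne i,j$, identity (2), skew-symmetry and Cauchy–Schwarz give
$$
\begin{aligned}
\langle u,L_{ij}v\rangle&=\langle L_{jl}u,L_{il}v\rangle-\langle L_{il}u,L_{jl}v\rangle\\
&\le\tfrac12\big(\|L_{il}u\|^2+\|L_{jl}u\|^2\big)+\tfrac12\big(\|L_{il}v\|^2+\|L_{jl}v\|^2\big).
\end{aligned}
$$
Sum over the $n-2$ values of $l$. The pairs $\{i,l\}$ and $\{j,l\}$ that occur are all different, so (3) yields $(n-2)\langle u,L_{ij}v\rangle\le\lambda$. Since $L_{ij}v\in W$, maximizing over $u$ proves (5).

### Step 4. Multiply the two bounds

Let $w\in W$, and apply (4) and (5) to $h=w-E_{ij}w\in W$. Since $L_{ij}h=L_{ij}w$, their product is
$$\|L_{ij}w\|^2\le\frac{k\lambda}{n-2}\,\|w-E_{ij}w\|^2=\frac{k\lambda}{n-2}\,\langle w,(I-E_{ij})w\rangle .$$
Sum over $i<j$. By (3) the left side becomes $\lambda\|w\|^2$, and $\lambda$ cancels. Using $n\ge3$, we obtain
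$$\langle w,(I-P)w\rangle\ge\frac{2(n-2)}{kn(n-1)}\,\|w\|^2\ge\frac{\|w\|^2}{nk}.\tag{6}$$
So the eigenvalues of $P$ on each $W$, and hence on $V$, lie in $[0,\,1-\frac1{nk}]$. Finally, for $f\in V$, apply (1) to $P^Tf\in V$:
$$|\mathbb E_\nu f|=|P^Tf(x)|\le(n+1)^k\,\|P^Tf\|\le(n+1)^k\,e^{-T/(nk)}\,\|f\|.\qquad\blacksquare$$

## 3. Two remarks on the dependence on the degree

Nothing in this section is needed for Theorem A or Theorem 1.

**A better rate, if one quotes the exact gap.** In [PSV, §7.1] the authors ask whether roughly $nk^2$ steps are necessary. They are not. The exact gap theorem ([CCL, §6], [Mas]) states that
$$\langle f,(I-P)f\rangle\ge\frac{n+2}{2n(n-1)}\,\|f\|^2$$
for every mean-zero $f\in L^2(\mu)$. Using this in place of (6), and keeping Step 1, gives
$$|\mathbb E_\nu f-\mathbb E_\mu f|\le (n+1)^k\,e^{-T/(2n)}\,\sqrt{\operatorname{Var}_\mu f}$$
for every $f$ of degree at most $k$. So $4nk\log(n+1)$ steps suffice. This is $o(n^2)$ whenever $k=o(n/\log n)$.

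**That rate is optimal when the error is normalized by the Haar variance.** Start the walk at the identity, let $k$ be even, and take $f(x)=x_{11}^k\geq 0$. With probability $(1-2/n)^T$ the first row is never selected, so
$$\mathbb E_\nu f\ge (1-2/n)^T\ge e^{-2T/(n-2)}.$$
The moment formula for a coordinate of a uniform unit vector, together with the AM–GM inequality, gives
$$\mathbb E_\mu f^2=\prod_{s=0}^{k-1}\frac{2s+1}{n+2s}\le(k/n)^k.$$
Hence the bound $|\mathbb E_\nu f-\mathbb E_\mu f|\le\sqrt{\operatorname{Var}_\mu f}$ forces $e^{-2T/(n-2)}\le2(k/n)^{k/2}$, that is,
$$T\ge\frac{n-2}{4}\Big(k\log\frac nk-2\log2\Big).$$
For fixed $\delta>0$ and $2\le k\le n^{1-\delta}$, this is of order $nk\log n$. It is not a lower bound for weak indistinguishability itself, whose definition also involves $\operatorname{Var}_\nu f$.
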